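# Termination and Recurrence for Diagonalisable Linear Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a linear dynamical system, a set of initial states and a target set, one may ask whether some orbit lies in the target once, infinitely often, from some point on, or always. The last question is that of non-termination of a linear loop under a precondition. For a diagonalisable matrix and a single initial state, all four questions are decidable by recent work on the Positivity Problem. We settle them for semi-algebraic sets of initial states. We prove that termination under a precondition is undecidable, already for one fixed diagonalisable loop whose guard is a single linear inequality. Equivalently, for one fixed simple linear recurrence, no algorithm decides whether a given semi-algebraic set contains the initial values of a non-negative solution. In contrast, it is decidable whether some orbit visits a semi-algebraic target infinitely often, and whether some orbit eventually stays in it. In particular, robust non-uniform Ultimate Positivity is decidable for simple recurrences of every order, and so is termination over all real inputs of diagonalisable loops with arbitrary polynomial guards.

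## 1 Introduction

A *discrete linear dynamical system* is given by a matrix $A\in\mathbb Q^{d\times d}$, which moves a state $x\in\mathbb R^d$ along the orbit $x,Ax,A^2x,\dots$. Such systems describe linear loops, linear recurrences and Markov chains. In applications the initial state is seldom known exactly: a program has a precondition, and a measurement has a tolerance.

Let $X,Y\subseteq\mathbb R^d$ be semi-algebraic sets, the *initial set* and the *target*. The four basic decision problems ask whether there is an $x\in X$ such that $A^nx\in Y$

- for some $n$ (*reachability*),
- for infinitely many $n$ (*recurrence*),
- for all but finitely many $n$ (*persistence*),
- for all $n\ge 0$ (*safety*).

An instance of safety is negative exactly when the loop "**while** $x\in Y$ **do** $x:=Ax$" terminates on every input in $X$.

When $X$ is a point and $Y$ a half-space, safety and persistence are the Positivity and Ultimate Positivity Problems. With repeated eigenvalues, deciding either would resolve open problems in Diophantine approximation [25]. For diagonalisable matrices, Ultimate Positivity is decidable [26], and decidability of Positivity was proved in preprints of December 2026 [5, 12]. Together with [3, 17], this decides all four problems when $A$ is diagonalisable and $X$ is a point. It also decides reachability for every $X$, since the matrices $M$ with $MX\cap Y\neq\emptyset$ form a semi-algebraic set and the map $M\mapsto AM$ is diagonalisable.

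The other three problems do not reduce to a single orbit in this way, because the quantifiers over $x$ and $n$ do not commute. If Jordan blocks are allowed, safety is undecidable for a simple reason. The state can contain the counter $n$, and a real number $k\ge0$ is an integer exactly when $(k-n)(k-n-1)\ge0$ for all $n\in\mathbb N$. A diagonalisable system has no such counter. To our knowledge, safety, recurrence and persistence were all open for diagonalisable systems with semi-algebraic initial sets.

**Main Contributions.** We show that safety is undecidable for diagonalisable systems (Theorem 5.1). The matrix and the target can be fixed, so that $X$ is the only input. One can take $Y$ to be a half-space and $X$ a polyhedron cut by one quadratic inequality. Alternatively, one can take $X$ to be a polyhedron and $Y$ a Boolean combination of half-spaces.

The reduction obtains integers from two rotations. If they return very close to the identity at time $q$, then at time $kq$ they are displaced in the same direction and $k$ times as far. Baker's theorem gives a converse, provided that the times are polynomially bounded in terms of the inverse displacement. The system cannot read the time, but its one universal quantifier suffices to enforce this bound.

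On the positive side, we decide persistence (Theorem 4.1) and recurrence (Theorem 4.4) for all diagonalisable systems. Recurrence is the more delicate, since a positive instance may have only transcendental witnesses. None of these three theorems depends on [5, 12]. Using those preprints, we also decide safety when all eigenvalues have modulus one (Proposition 4.8).

**Related Work.** Termination without a precondition is decidable for conjunctions of linear guards, over the reals [27], the rationals [9] and the integers [15]. For polynomial guards over the reals, it is decidable when the eigenvalues are real [11] or the guard is compact [23]. Xia and Zhang [29] gave a procedure under a non-degeneracy assumption and conjectured undecidability in general. Corollary 4.2 covers all diagonalisable matrices and all guards.

Vahanwala [28] asks whether every initial value in a given neighbourhood yields an ultimately positive sequence. He decides the variant with a common threshold for simple recurrences of all orders, but the non-uniform variant only in low order. Corollary 4.7 removes the restriction on the order for simple recurrences. Prefix-independent properties of parametric systems are decided up to a null set of parameters in [6]. This does not suffice for recurrence, whose witnesses may form a null set.

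Section 3 combines known techniques. The replacement of the rotating part of an orbit by a torus, followed by a comparison of leading terms, is taken from the work on invariants in [2, 4]; see [16] for a version with sets of initial states. The passage back to the orbit through sums of $S$-units follows [3, 26]. Algebraic witnesses for non-termination are used in [9, 24].

Undecidability of multiple reachability is proved in [18] using polynomially growing orbits. Arithmetic has also been recovered from incommensurable exponential scales in the study of logical theories [13, 14, 19], where nested quantifiers are available. Our reduction has a single universal quantifier, applied to linear conditions.

Section 2 collects the results that we use. Section 3 introduces limit sets and relates them to orbits. Section 4 contains the decision procedures, and Section 5 the reduction.

## 2 Preliminaries

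A set is *semi-algebraic* if it is defined by a Boolean combination of sign conditions on polynomials with real algebraic coefficients. We identify $\mathbb C$ with $\mathbb R^2$, write $\mathbb T$ for the unit circle, and use the Euclidean norm. We rely on the following facts [8].

- A set with a first-order definition over the real field is semi-algebraic, and a description of it can be computed.
- A non-empty semi-algebraic set contains a point with algebraic coordinates.
- A semi-algebraic set can be effectively partitioned into finitely many *cells*, each homeomorphic to a point or an open cube. In particular, Baire's theorem holds in a cell.
- A semi-algebraic subset of a cell with empty relative interior is nowhere dense and has smaller dimension than the cell.

A linear recurrence is *simple* if its characteristic polynomial has distinct roots, in which case its companion matrix is diagonalisable. A *non-degenerate power sum* is a sequence
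$$S(n)=c_1\nu_1^n+\dots+c_r\nu_r^n\qquad(r\ge1)$$
in which the $c_i$ and $\nu_i$ are non-zero complex numbers and no quotient $\nu_i/\nu_j$ with $i\ne j$ is a root of unity.

**Theorem 2.1** (Skolem–Mahler–Lech [20]). *A non-degenerate power sum has finitely many zeros.*

**Theorem 2.2** (Evertse [10]; see also [26]). *Let $S$ be a non-degenerate power sum in which all $c_i,\nu_i$ are algebraic and $|\nu_i|=1$. For every $\theta\in(0,1)$ there is an $N$ such that $|S(n)|>\theta^n$ for all $n\ge N$.*

**Remark 2.3.** For rational $\theta$, such an $N$ can be computed from $S$ and $\theta$, by [12, Theorem 1.2] or [5, Corollary 3.3]. Both proofs rest on a preprint of OpenAI on Vojta's conjecture. Among the results proved below, only Proposition 4.8 uses this remark.

**Theorem 2.4** (Baker; see [7]). *Let $e^{i\alpha_1},e^{i\alpha_2}\in\mathbb T$ be multiplicatively independent algebraic numbers. There is an integer $C\ge1$ such that*
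$$|b_1\alpha_1+b_2\alpha_2+2\pi b_0|\ge H^{-C}$$
*whenever $H\ge2$ and $b_0,b_1,b_2$ are integers, not all zero, of absolute value at most $H$.*

**Theorem 2.5** (Davis, Putnam, Robinson, Matiyasevich [22]). *There is a polynomial $P\in\mathbb Z[e,k_1,\dots,k_m]$ for which the following set is undecidable:*
$$\mathcal H=\{e\in\mathbb N : P(e,k_1,\dots,k_m)=0\text{ has a solution in positive integers}\}.$$

## 3 Limit Sets

Throughout Sections 3 and 4, the matrix $A\in\mathbb Q^{d\times d}$ is diagonalisable over $\mathbb C$. We construct a semi-algebraic test for a condition to hold infinitely often along an orbit. The test is sound for all real parameters and complete for algebraic ones.

### 3.1 Spectral Decomposition

Take a number field containing the eigenvalues of $A$ and their moduli, and let $L$ be the number of roots of unity in it. The non-zero $L$-th powers in this field form a torsion-free group. We replace $A$ by $A^L$. We replace $Y$ by the union of the preimages $A^{-i}Y$, $0\le i<L$, in the case of recurrence, and by their intersection in the cases of persistence and safety. This does not change which points are witnesses.

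We may therefore assume that the non-zero eigenvalues $\mu_1,\dots,\mu_h$ and their moduli $\rho_1,\dots,\rho_h$ generate a torsion-free group.

The numbers $\mu_j/\rho_j$ then generate a free abelian group. A basis $\beta=(\beta_1,\dots,\beta_\ell)\in\mathbb T^\ell$ of this group can be computed [21], and we write $\mu_j/\rho_j=\beta^{v_j}$ with $v_j\in\mathbb Z^\ell$. If $\ell=0$ then $\mathbb T^\ell$ is a point. By Kronecker's theorem, every tail of the sequence $\beta^n=(\beta_1^n,\dots,\beta_\ell^n)$ is dense in $\mathbb T^\ell$.

Let $\Pi_j$ be the spectral projection of $A$ for $\mu_j$, and define
$$\Phi(x,s,\tau)=\operatorname{Re}\sum_{j=1}^h s_j\,\tau^{v_j}\,\Pi_jx\qquad(x\in\mathbb R^d,\ s\in\mathbb R^h,\ \tau\in\mathbb T^\ell).$$
This map is semi-algebraic. Writing $\rho^t=(\rho_1^t,\dots,\rho_h^t)$, we have
$$A^nx=\Phi(x,\rho^n,\beta^n)\qquad\text{for all }n\ge1. \tag{1}$$

### 3.2 Limit Sets and Return Times

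**Definition 3.1.** Let $W\subseteq\mathbb R^a\times\mathbb R^h\times\mathbb T^\ell$ be semi-algebraic and let $z\in\mathbb R^a$. The *return times* and the *limit set* of $z$ are
$$N_W(z)=\{n\ge1:(z,\rho^n,\beta^n)\in W\},$$
$$W_\infty(z)=\{\tau\in\mathbb T^\ell:(z,\rho^t,\tau)\in W\text{ for all sufficiently large }t\}.$$
We write $W^\sharp$ for the set of $z$ such that $W_\infty(z)$ has non-empty interior in $\mathbb T^\ell$.

**Lemma 3.2.** *The set $W^\sharp$ is semi-algebraic and can be computed.*

*Proof.* Let $p$ be a polynomial in a quantifier-free description of $W$. Collecting terms gives
$$p(z,\rho^t,\tau)=\sum_i\sigma_i^t\,f_{p,i}(z,\tau), \tag{2}$$
where $\sigma_1>\sigma_2>\dots>0$ are algebraic numbers and the $f_{p,i}$ are polynomials. All of these can be computed.

For fixed $(z,\tau)$ and large $t$, the sign of (2) is that of the first non-zero $f_{p,i}(z,\tau)$, and is zero if there is none. Substituting these semi-algebraic conditions for the sign conditions in the description of $W$ defines the relation $\tau\in W_\infty(z)$. Having non-empty interior is a first-order condition. ∎

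**Theorem 3.3.** *If $z\in W^\sharp$ then $N_W(z)$ is infinite. The converse holds if $z$ has algebraic coordinates.*

*Proof.* Fix $z$. Call $p$ *trivial* if every $f_{p,i}(z,\cdot)$ vanishes identically on $\mathbb T^\ell$. For non-trivial $p$, let $f_p$ be the first of these functions that does not. Then there are $\sigma_p>0$ and $\theta_0\in(0,1)$ such that, uniformly in $\tau$,
$$p(z,\rho^t,\tau)=\sigma_p^t\big(f_p(\tau)+O(\theta_0^t)\big). \tag{3}$$

Let $\Omega$ be the set of $\tau$ at which no $f_p$ vanishes. It is open and dense, because the $f_p$ are analytic and the torus is connected. A point $\tau\in\Omega$ lies in $W_\infty(z)$ exactly when the signs of the $f_p(\tau)$, with sign zero for trivial $p$, satisfy the formula defining $W$. Hence $W_\infty(z)\cap\Omega$ is open, and $z\in W^\sharp$ if and only if this set is non-empty.

Suppose that it contains a point $\tau_0$. By (3) there are a neighbourhood $U$ of $\tau_0$ and a time $t_0$ such that $(z,\rho^t,\tau)\in W$ for all $\tau\in U$ and $t\ge t_0$. Since $\beta^n\in U$ infinitely often, $N_W(z)$ is infinite.

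Now let $z$ be algebraic. On the torus, each $f_p$ is a non-zero Laurent polynomial in $\tau$ with algebraic coefficients. The $\beta_j$ are multiplicatively independent, so $f_p(\beta^n)$ is a non-degenerate power sum. Fix $\theta\in(\theta_0,1)$. Theorem 2.2 gives $|f_p(\beta^n)|>\theta^n$ for all large $n$. For large $n$, therefore, $\beta^n\in\Omega$, and by (3) each non-trivial $p(z,\rho^n,\beta^n)$ has the sign of $f_p(\beta^n)$. Any sufficiently large $n\in N_W(z)$ thus gives a point $\beta^n\in W_\infty(z)\cap\Omega$. ∎

## 4 Persistence and Recurrence

### 4.1 Algebraic Witnesses for Persistence

**Theorem 4.1.** *Persistence is decidable for diagonalisable matrices. Every positive instance has a witness with algebraic coordinates.*

*Proof.* Let $W=\{(x,s,\tau):\Phi(x,s,\tau)\notin Y\}$. By (1), a point $x\in X$ is a witness exactly when $N_W(x)$ is finite. If $X\subseteq W^\sharp$, Theorem 3.3 shows that there is no witness. Otherwise $X\setminus W^\sharp$ contains an algebraic point, which is a witness by the same theorem. The inclusion is decidable by Lemma 3.2. ∎

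A loop runs forever on some input if and only if some orbit eventually stays in its guard. Taking $X=\mathbb R^d$ gives the following.

**Corollary 4.2.** *Termination on all real inputs is decidable for linear loops with a diagonalisable update and a semi-algebraic guard.*

### 4.2 Deciding Recurrence

Write $\operatorname{Rec}(Y)$ for the set of points whose orbit visits $Y$ infinitely often. A search among algebraic points cannot decide whether this set meets $X$.

**Example 4.3.** Let $\lambda=(3+4i)/5$, and for $z\in\mathbb T$ put $u_n=1-\operatorname{Re}(z\lambda^n)-2^{-n}$. The set of $z$ with $u_n<0$ is open and contains $\lambda^{-n}$. By Baire's theorem, there is a dense set of $z$ for which $u_n<0$ infinitely often. By Theorem 2.2, none of these $z$ is algebraic.

The closure of the set of witnesses is nevertheless tame.

**Theorem 4.4.** *For a diagonalisable matrix, the closure of $X\cap\operatorname{Rec}(Y)$ is semi-algebraic and can be computed. In particular, recurrence is decidable.*

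The proof uses two lemmas. The first removes equations from the target.

**Lemma 4.5.** *One can compute finitely many semi-algebraic sets $X_i$ and open semi-algebraic sets $O_i$ such that $X\cap\operatorname{Rec}(Y)=\bigcup_i\big(X_i\cap\operatorname{Rec}(O_i)\big)$.*

*Proof.* The operator $\operatorname{Rec}$ commutes with finite unions. We may therefore assume that $Y=\{p=0\}\cap O$, where $p$ is a polynomial and $O$ is open. For $n\ge1$ we have
$$p(A^nx)=\sum_\nu c_\nu(x)\,\nu^n,$$
where the $\nu$ are distinct elements of the torsion-free group of Section 3.1 and the $c_\nu$ are computable polynomials. Let $Z$ be the set of common real zeros of the $c_\nu$. If $x\in Z$ then $p(A^nx)=0$ for all $n\ge1$. If $x\notin Z$ then this holds for only finitely many $n$, by Theorem 2.1. Hence $\operatorname{Rec}(Y)=Z\cap\operatorname{Rec}(O)$. ∎

Let $B(x,\varepsilon)$ denote the open ball, and define
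$$X'=\{x\in X:\text{for every }\varepsilon>0,\ A^n\big(X\cap B(x,\varepsilon)\big)\text{ meets }Y\text{ for infinitely many }n\}.$$
Clearly $X\cap\operatorname{Rec}(Y)\subseteq X'$. The advantage of $X'$ is that balls, unlike points, can be taken to be rational.

**Lemma 4.6.** *The set $X'$ is semi-algebraic and can be computed.*

*Proof.* Define
$$W=\{((x,\varepsilon),s,\tau):\Phi(x',s,\tau)\in Y\text{ for some }x'\in X\cap B(x,\varepsilon)\}.$$
By (1), a point $x\in X$ lies in $X'$ exactly when $N_W(x,\varepsilon)$ is infinite for every $\varepsilon>0$. By Lemma 3.2 it suffices to show that
$$X'=\{x\in X:(x,\varepsilon)\in W^\sharp\text{ for every }\varepsilon>0\}.$$
The right-hand side is contained in $X'$ by the first part of Theorem 3.3.

Conversely, let $x\in X'$ and $\varepsilon>0$. Choose rational $c,\eta$ with $x\in B(c,\eta)\subseteq B(x,\varepsilon)$. The ball $B(c,\eta)$ contains a ball around $x$, so $N_W(c,\eta)$ is infinite. The second part of Theorem 3.3 gives $(c,\eta)\in W^\sharp$. Since $W_\infty(c,\eta)\subseteq W_\infty(x,\varepsilon)$, we also have $(x,\varepsilon)\in W^\sharp$. ∎

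*Proof of Theorem 4.4.* By Lemma 4.5 we may assume that $Y$ is open. We proceed by induction on $\dim X$, starting from the empty set. Closure commutes with finite unions, so we may assume that $X$ is a cell. Compute $X'$ and its interior $U$ relative to $X$.

For each $N$, consider
$$G_N=\{x\in U:A^nx\in Y\text{ for some }n\ge N\}.$$
This set is open in $U$ because $Y$ is open. It is dense in $U$ because $U$ is open in $X$ and contained in $X'$. By Baire's theorem, $U\cap\operatorname{Rec}(Y)=\bigcap_NG_N$ is dense in $U$. Consequently
$$\overline{X\cap\operatorname{Rec}(Y)}=\overline U\ \cup\ \overline{(X'\setminus U)\cap\operatorname{Rec}(Y)}.$$
The set $X'\setminus U$ has empty interior in $X$, and so has smaller dimension. The induction hypothesis computes the second term. ∎

Taking a companion matrix and $Y=\{x_1<0\}$, we obtain a procedure for robust non-uniform Ultimate Positivity.

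**Corollary 4.7.** *Given a simple rational recurrence of any order and a semi-algebraic set $X$, it is decidable whether every solution with initial values in $X$ has only finitely many negative terms.*

### 4.3 Safety for Isometries

A similar induction handles safety when there is neither growth nor decay.

**Proposition 4.8** (using Remark 2.3). *Safety is decidable for diagonalisable matrices all of whose eigenvalues have modulus one.*

*Proof.* Here $\rho^t=\rho$ for all $t$, and (1) holds for $n=0$ as well. Let $V=\{(x,\tau):\Phi(x,\rho,\tau)\notin Y\}$. By Theorem 3.3, a point $x$ whose fibre in $V$ has non-empty interior is not a witness. We remove all such points from $X$ and argue by induction on $\dim X$. As before, we may assume that $X$ is a cell.

The set $V\cap(X\times\mathbb T^\ell)$ now has dimension less than $\dim X+\ell$. Let $\Theta$ be the set of $\tau$ for which $\{x\in X:(x,\tau)\in V\}$ has non-empty interior in $X$. Counting dimensions shows that $\Theta$ has empty interior. Let $f$ be the product of those polynomials in a description of $\Theta$ that do not vanish identically on the torus. Membership of $\Theta$ is locally constant where $f\ne0$, so $f$ vanishes on $\Theta$.

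By Remark 2.3 we can compute $N$ such that $f(\beta^n)\ne0$ for all $n\ge N$. For these $n$, the set $\{x\in X:A^nx\notin Y\}$ is nowhere dense in $X$. Let $X_N$ be the set of $x\in X$ with $A^nx\in Y$ for all $n<N$. If $X_N$ has non-empty interior in $X$, then Baire's theorem provides a witness. Otherwise all witnesses lie in $X_N$, which has smaller dimension. ∎

## 5 A Reduction from Hilbert's Tenth Problem

Theorem 4.1 decides whether some orbit stays in $Y$ after an unspecified initial segment. We now show that including this segment makes the problem undecidable.

**Theorem 5.1.** *In each of the following settings there are a fixed diagonalisable rational matrix $A$ and a fixed target $Y$ for which safety is undecidable, with $X$ as the only input.*

*(a) $A$ is the companion matrix of a simple recurrence, $Y$ is the half-space $x_1\ge0$, and $X$ is the intersection of a rational polyhedron with one rational quadratic inequality.*

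*(b) $Y$ is a Boolean combination of rational half-spaces, and $X$ is a rational polyhedron.*

*Both statements remain true if the initial state is required to be rational.*

### 5.1 Two Rotations

Put
$$\lambda_1=\frac{2+i}{2-i}=\frac{3+4i}5,\qquad\lambda_2=\frac{3+2i}{3-2i}=\frac{5+12i}{13}.$$
These numbers are multiplicatively independent, by unique factorisation in $\mathbb Z[i]$. Let $\alpha_1,\alpha_2\in(0,\pi/2)$ be their arguments, and let $C$ be the constant of Theorem 2.4.

Write $\lambda^n=(\lambda_1^n,\lambda_2^n)$ and $\mathbf 1=(1,1)$. For $z\in\mathbb T^2$, let $\arg z\in(-\pi,\pi]^2$ be the vector of principal arguments. Comparing chords with arcs gives
$$\|z-\mathbf 1\|\le\|\arg z\|\le\tfrac\pi3\|z-\mathbf 1\|\qquad\text{whenever }\|z-\mathbf 1\|\le1. \tag{4}$$
For $n\in\mathbb N$ define
$$a(n)=\arg\lambda^n,\qquad\Delta(n)=\|\lambda^n-\mathbf 1\|.$$
The coordinates of $a(n)$ have the form $n\alpha_j-2\pi m_j$, with integers $0\le m_j\le n$.

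The first lemma is routine and is proved in Appendix A.

**Lemma 5.2.**

1. *Let $0<\varepsilon\le1$. If $\Delta(r)\ge\varepsilon$ for all $1\le r<n$, then $n\le100/\varepsilon^2$.*
2. *If $H\ge2$ and $1\le r\le H$, then $\Delta(r)\ge H^{-C}/2$.*

The next lemma says that nearly parallel displacements are exactly proportional. Although the determinant is quadratic in the angles, the product $\alpha_1\alpha_2$ cancels, so Baker's theorem applies.

**Lemma 5.3.** *Let $n,q\in\mathbb N$, and let $H\ge2$ satisfy $nq\le H$. If $|\det(a(n),a(q))|<H^{-C}$, then $q\,a(n)=n\,a(q)$.*

*Proof.* Write the coordinates of $a(n)$ as $n\alpha_j-2\pi m_j$ and those of $a(q)$ as $q\alpha_j-2\pi p_j$. Expanding,
$$\det(a(n),a(q))=2\pi\big[(qm_2-np_2)\,\alpha_1+(np_1-qm_1)\,\alpha_2+2\pi\,(m_1p_2-m_2p_1)\big].$$
Each of the three coefficients is a difference of two integers in $[0,H]$. By Theorem 2.4 all three vanish. Thus $qm_j=np_j$ for $j=1,2$, which is the claim. ∎

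### 5.2 Marking a Time

Let $\mathcal U$ be the space of real solutions of the simple recurrence of order seven with characteristic polynomial
$$\chi(T)=(T-1)(T-2)(T-4)\big(T^2-\tfrac65T+1\big)\big(T^2-\tfrac{10}{13}T+1\big).$$
Its roots are $1,2,4,\lambda_1^{\pm1},\lambda_2^{\pm1}$. Given $s\ge1$, $z\in\mathbb T^2$ and $0<\varepsilon\le1$, consider the following sequences, indexed by $r\in\mathbb N$:
$$\begin{aligned}
f_1(r)&=(s-2^r)(s-2^{r+1}),\\
f_2(r)&=8(s-2^r)^2-\|z-\lambda^r\|^2,\\
f_3(r)&=s\,\Delta(r+1)^2-\varepsilon^2(s-2^{r+1}).
\end{aligned}$$
Expanding the squares shows that they belong to $\mathcal U$. Each term is a polynomial with rational coefficients in $s$, $\varepsilon$ and the real coordinates of $z$. We call $(s,z,\varepsilon)$ a *marker* if all three sequences are non-negative.

**Lemma 5.4.**

1. *If $(s,z,\varepsilon)$ is a marker, then $s=2^n$ and $z=\lambda^n$ for some $n\in\mathbb N$. Moreover $\Delta(r)\ge\varepsilon/\sqrt2$ for all $1\le r<n$, and $n\le200/\varepsilon^2$.*
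2. *If $\Delta(r)\ge\varepsilon$ for all $1\le r<n$, then $(2^n,\lambda^n,\varepsilon)$ is a marker.*

*Proof.* (1) Since $f_1\ge0$, the number $s\ge1$ lies in none of the intervals $(2^r,2^{r+1})$. Hence $s=2^n$. The inequality $f_2(n)\ge0$ gives $z=\lambda^n$. For $1\le r<n$, the inequality $f_3(r-1)\ge0$ gives
$$\Delta(r)^2\ge\varepsilon^2(1-2^{r-n})\ge\varepsilon^2/2.$$
The bound on $n$ follows from Lemma 5.2(1).

(2) The two factors of $f_1(r)$ never have opposite signs. We have $f_2(n)=0$, while for $r\ne n$ we have $|2^n-2^r|\ge1$ and $\|\lambda^n-\lambda^r\|^2\le8$. Finally, $f_3(r)\ge0$ follows from $\Delta(r+1)\ge\varepsilon$ when $r+1<n$, and from $s\le2^{r+1}$ otherwise. ∎

### 5.3 Encoding the Integers

Fix the constants
$$E=3C+1,\qquad M=(4E+1)C.$$
Let $\psi_0\in\mathbb Q[y]$ be the Taylor polynomial of $\arcsin y$ of order $2M+4$. For $z\in\mathbb T^2$, let $\psi(z)\in\mathbb R^2$ be obtained by applying $\psi_0$ to the imaginary part of each coordinate. Near $\mathbf 1$ we have $\psi(z)-\arg z=O(\|z-\mathbf 1\|^{2M+5})$. We can therefore fix a positive rational $\delta_0\le1/40000$ such that
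$$\|z-\mathbf 1\|^2\le\delta\le\delta_0\quad\Longrightarrow\quad\|\psi(z)-\arg z\|\le\delta^{M+2}. \tag{5}$$

Let $P$ be the polynomial of Theorem 2.5, let $D\ge1$ be its degree, and let $|P|$ be the sum of the absolute values of its coefficients. We take real unknowns $e,\delta,y,k_1,\dots,k_m,s_0,\dots,s_m$ and unknowns $z_0,\dots,z_m\in\mathbb C^2$, subject to the following conditions.

- **(S1)** $e\ge0$, all $k_i\ge1$, $P(e,k)=0$, and $2\delta D\,|P|\,(1+e+k_1+\dots+k_m)^D\le1$.
- **(S2)** $0\le\delta\le\delta_0$ and $\delta y=1$.
- **(S3)** $s_i\ge1$, $z_i\in\mathbb T^2$ and $\|z_i-\mathbf 1\|^2\le\delta$, for $0\le i\le m$.
- **(S4)** $\delta\le\|z_0-\mathbf 1\|\le\frac54\delta$.
- **(S5)** $\|\psi(z_i)-k_i\psi(z_0)\|\le\delta^M$, for $1\le i\le m$.
- **(S6)** $(s_0,z_0,\delta)$ is a marker, and so is $(s_i,z_i,\delta^E)$ for $1\le i\le m$.

After squaring the norms, (S1)–(S5) are polynomial equations and non-strict inequalities with rational coefficients. Condition (S6) says that $3m+3$ sequences in $\mathcal U$ are non-negative.

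**Proposition 5.5.** *Let $e\in\mathbb N$. If $e\in\mathcal H$, then (S1)–(S6) have a rational solution with this value of $e$. If they have a real solution with this value of $e$, then $e\in\mathcal H$.*

*Proof.* Suppose that $P(e,k)=0$ with positive integers $k_i$. The numbers $\Delta(r)$, $r\ge1$, are positive and have infimum zero. Hence there are indices $q\ge1$, with $\Delta(q)$ arbitrarily small, such that $\Delta(r)>\Delta(q)$ for all $1\le r<q$. For such a $q$, choose a rational $\delta$ with $\frac45\Delta(q)\le\delta\le\Delta(q)$ and put
$$y=1/\delta,\qquad(s_0,z_0)=(2^q,\lambda^q),\qquad(s_i,z_i)=(2^{k_iq},\lambda^{k_iq}).$$
All real coordinates are rational. We check the conditions when $\delta$ is sufficiently small.

Conditions (S1), (S2) and (S4) are immediate, and (S3) follows from $\|z_i-\mathbf 1\|\le k_i\Delta(q)$. We have $\arg z_i=k_i\arg z_0$. By (5), the left-hand side of (S5) is therefore at most $(1+k_i)\delta^{M+2}\le\delta^M$.

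The triple $(s_0,z_0,\delta)$ is a marker by the choice of $q$ and Lemma 5.4(2). Lemma 5.2(1) gives $q\le100/\delta^2$, so $k_iq\le\delta^{-3}$. By Lemma 5.2(2), we have $\Delta(r)\ge\delta^{3C}/2\ge\delta^E$ for $1\le r<k_iq$. Thus $(s_i,z_i,\delta^E)$ is a marker as well, and (S6) holds.

Conversely, take a real solution. By (S2) we have $\delta>0$, and by (S1) we have $k_i\le1/\delta$. Lemma 5.4(1) gives $z_0=\lambda^q$ with $q\le200\delta^{-2}$ and
$$\Delta(r)\ge\delta/\sqrt2\qquad\text{for }1\le r<q. \tag{6}$$
By (S4) we have $q\ge1$, and (4) gives
$$\delta\le\|a(q)\|\le\tfrac{5\pi}{12}\delta<\sqrt2\,\delta. \tag{7}$$

Fix $i\ge1$. Again by Lemma 5.4(1), $z_i=\lambda^n$ with $n\le200\delta^{-2E}$. From (S3), (S5) and (5),
$$\|a(n)-k_i\,a(q)\|\le\delta^M+(1+k_i)\delta^{M+2}\le2\delta^M. \tag{8}$$
Put $H=\delta^{-4E-1}$. Then $nq\le40000\,\delta^{-4E}\le H$. By (7) and (8),
$$|\det(a(n),a(q))|=|\det(a(n)-k_ia(q),\,a(q))|\le2\sqrt2\,\delta^{M+1}<\delta^M=H^{-C}.$$
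Lemma 5.3 yields $a(n)=(n/q)\,a(q)$.

We next show that $q$ divides $n$. Let $j_i$ be an integer nearest to $n/q$, and put $r=|n-j_iq|\le q/2$. The vector $(n/q-j_i)\,a(q)$ is a vector of arguments of $\lambda^{n-j_iq}$. Hence, by (7),
$$\Delta(r)\le\tfrac12\|a(q)\|<\delta/\sqrt2.$$
By (6) this forces $r=0$. Thus $a(n)=j_i\,a(q)$, and (7) and (8) give
$$|j_i-k_i|\le2\delta^{M-1}\le\delta.$$
In particular $j_i\ge1$.

On the segment from $(e,k)$ to $(e,j)$, every coordinate has absolute value at most $R=1+e+k_1+\dots+k_m$. The mean value theorem and (S1) give
$$|P(e,j)|=|P(e,j)-P(e,k)|\le\delta D\,|P|\,R^D\le\tfrac12.$$
Since $P(e,j)$ is an integer, it is zero, and $e\in\mathcal H$. ∎

### 5.4 Constructing the Loops

It remains to bring the conditions into the forms required by Theorem 5.1. We first reduce all non-linearity to squaring. We identify a sequence in $\mathcal U$ with its first seven terms.

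**Lemma 5.6.** *There are a rational polyhedron $Q\subseteq\mathbb R^{2K}$, with coordinates $(u_1,\dots,u_K,w_1,\dots,w_K)$, and rational affine maps $F_1,\dots,F_J:\mathbb R^{2K}\to\mathcal U$, with the following property. A number $e\in\mathbb N$ belongs to $\mathcal H$ if and only if there is a point $(u,w)\in Q$ such that*

1. *$u_1=e$,*
2. *$w_i=u_i^2$ for all $i$,*
3. *every sequence $F_j(u,w)$ is non-negative.*

*In that case the point can be chosen rational.*

The proof is in Appendix A. Write $Q_e=Q\cap\{u_1=e\}$. The equations $w_i=u_i^2$ will be enforced by the dense rotation $\lambda_1$, a device also used for lower bounds in [26].

*Proof of Theorem 5.1.* (a) For $1\le i\le K$, define a sequence in $\mathcal U$ by
$$g_i(r)=(w_i+1)-(w_i-1)\cos r\alpha_1-2u_i\sin r\alpha_1.$$
By density, $g_i$ is non-negative if and only if $w_i+1\ge\sqrt{(w_i-1)^2+4u_i^2}$, that is, if and only if $w_i\ge u_i^2$.

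Let $L=J+K$. Interleave $F_1,\dots,F_J,g_1,\dots,g_K$ into a single sequence $t$, so that $t(Lr+l)$, for $0\le l<L$, is the $r$-th term of the $(l+1)$-st sequence. Then $t$ satisfies the recurrence with characteristic polynomial $\chi(T^L)$. This recurrence is simple, because the roots of $\chi$ are distinct and non-zero. Let $A$ be its companion matrix, acting on windows $(t(n),\dots,t(n+7L-1))$, and let $Y=\{x_1\ge0\}$.

The map $\iota$ that sends $(u,w)$ to the initial window is rational and affine. It is injective, since $g_i$ determines $u_i$ and $w_i$. Define
$$X_e=\iota\Big(\Big\{(u,w)\in Q_e:\sum_{i=1}^K(w_i-u_i^2)\le0\Big\}\Big).$$
As $\iota$ has a rational affine left inverse, $X_e$ is a rational polyhedron cut by one quadratic inequality. It can be computed from $e$.

The orbit of $\iota(u,w)\in X_e$ stays in $Y$ exactly when all $F_j$ are non-negative and $w_i\ge u_i^2$ for all $i$. In view of the quadratic inequality, the latter condition is equivalent to $w_i=u_i^2$ for all $i$. By Lemma 5.6, the instance is positive if and only if $e\in\mathcal H$, and it then has a rational witness.

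(b) The state now has three parts:

- a window of seven terms of each $F_j$, updated by the companion matrix of $\chi$;
- the numbers $u_1,\dots,u_K$, which stay constant;
- complex numbers $\xi_l,\zeta_l$ for $1\le l\le K$, each multiplied by $\lambda_1$ at every step.

The resulting real matrix is rational and diagonalisable. Let $X_e$ be the image of $Q_e$ under the affine map that supplies the initial windows, the numbers $u_l$, and the values $\xi_l=1+iu_l$ and $\zeta_l=u_l+iw_l$. This is a rational polyhedron.

The target requires the first entry of each window to be non-negative and, for every $l$,
$$\big(u_l\ge0\Rightarrow\operatorname{Re}\xi_l\cdot\operatorname{Re}\zeta_l\ge0\big)\quad\text{and}\quad\big(u_l\le0\Rightarrow\operatorname{Re}\xi_l\cdot\operatorname{Re}\zeta_l\le0\big). \tag{9}$$
Condition (9) depends only on the signs of three coordinates, so the target is a Boolean combination of half-spaces.

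If $w_l=u_l^2$, then $\zeta_l=u_l\xi_l$ at all times, and (9) always holds. If $w_l\ne u_l^2$, then the initial values $\xi_l,\zeta_l$ are linearly independent over $\mathbb R$. The map $\tau\mapsto(\operatorname{Re}\xi_l\tau,\operatorname{Re}\zeta_l\tau)$ is then a linear isomorphism $\mathbb C\to\mathbb R^2$, so the image of $\mathbb T$ meets all four open quadrants. By density the product in (9) takes both signs along the orbit, and (9) fails at some time. Lemma 5.6 completes the proof. ∎

A standard embedding of linear systems into Markov chains (cf. [1]) transfers the result to that setting.

**Corollary 5.7.** *There is a diagonalisable Markov chain on $N$ states, with positive rational transition probabilities, for which the following is undecidable: given a semi-algebraic set of initial distributions, does it contain one for which state $1$ has probability at least $1/N$ at all times?*

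*Proof.* Let $A\in\mathbb Q^{d\times d}$ and $X_e$ be as in part (a). Put $N=d+1$, let $\upsilon$ be the uniform distribution, and let $\kappa(x)=(x,-\sum_ix_i)\in\mathbb R^N$. Define a matrix $S$ by
$$S\upsilon=\upsilon,\qquad S\kappa(x)=\kappa(\varepsilon Ax).$$
It is diagonalisable and preserves coordinate sums. For $\varepsilon=0$ all its entries equal $1/N$, so it is positive and column-stochastic for a small rational $\varepsilon>0$.

The first coordinate of $S^n(\upsilon+\kappa(cx))$ is $1/N+c\,\varepsilon^n(A^nx)_1$. Take as the initial set all distributions of the form $\upsilon+\kappa(cx)$ with $c>0$ and $x\in X_e$. Every $x\in X_e$ contributes when $c$ is small, so the answer is positive exactly when $e\in\mathcal H$. ∎

## References

[1] S. Akshay, T. Antonopoulos, J. Ouaknine, J. Worrell. Reachability problems for Markov chains. *Inf. Process. Lett.* 115, 2015.

[2] S. Almagor, D. Chistikov, J. Ouaknine, J. Worrell. O-minimal invariants for linear loops. *ICALP*, 2018.

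[3] S. Almagor, T. Karimov, E. Kelmendi, J. Ouaknine, J. Worrell. Deciding ω-regular properties on linear recurrence sequences. *POPL*, 2021.

[4] S. Almagor, E. Kelmendi, J. Ouaknine, J. Worrell. Invariants for continuous linear dynamical systems. *ICALP*, 2020.

[5] F. Baccetti. The Skolem problem in arbitrary order and positivity for simple recurrences. arXiv:2612.33319, 2026.

[6] C. Baier et al. Parameter synthesis for parametric probabilistic dynamical systems and prefix-independent specifications. *CONCUR*, 2022.

[7] A. Baker, G. Wüstholz. Logarithmic forms and group varieties. *J. Reine Angew. Math.* 442, 1993.

[8] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2nd edition, 2006.

[9] M. Braverman. Termination of integer linear programs. *CAV*, 2006.

[10] J.-H. Evertse. On sums of $S$-units and linear recurrences. *Compositio Math.* 53, 1984.

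[11] F. Frohn, M. Hark, J. Giesl. Termination of polynomial loops. *SAS*, 2020.

[12] K. He, W. Jian. Effective noncancellation and positivity for simple linear recurrences. arXiv:2612.20630, 2026.

[13] P. Hieronymi. Defining the set of integers in expansions of the real field by a closed discrete set. *Proc. Amer. Math. Soc.* 138, 2010.

[14] P. Hieronymi, C. Schulz. A strong version of Cobham's theorem. *STOC*, 2022.

[15] M. Hosseini, J. Ouaknine, J. Worrell. Termination of linear loops over the integers. *ICALP*, 2019.

[16] T. Karimov. Verification of linear dynamical systems via o-minimality of the real numbers. *ICALP*, 2025.

[17] T. Karimov, E. Kelmendi, J. Nieuwveld, J. Ouaknine, J. Worrell. The power of Positivity. *LICS*, 2023.

[18] T. Karimov, E. Kelmendi, J. Ouaknine, J. Worrell. Multiple reachability in linear dynamical systems. *LICS*, 2025.

[19] T. Karimov, J. Nieuwveld, J. Ouaknine. Rich sequences and decidability of arithmetic theories. arXiv:2609.20415, 2026.

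[20] C. Lech. A note on recurring series. *Ark. Mat.* 2, 1953.

[21] D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, Cambridge University Press, 1988.

[22] Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[23] E. Neumann, J. Ouaknine, J. Worrell. On ranking function synthesis and termination for polynomial programs. *CONCUR*, 2020.

[24] J. Ouaknine, J. Sousa Pinto, J. Worrell. On termination of integer linear loops. *SODA*, 2015.

[25] J. Ouaknine, J. Worrell. Positivity problems for low-order linear recurrence sequences. *SODA*, 2014.

[26] J. Ouaknine, J. Worrell. Ultimate Positivity is decidable for simple linear recurrence sequences. *ICALP*, 2014.

[27] A. Tiwari. Termination of linear programs. *CAV*, 2004.

[28] M. Vahanwala. Robust positivity problems for linear recurrence sequences: the frontiers of decidability for explicitly given neighbourhoods. *FSTTCS*, 2023.

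[29] B. Xia, Z. Zhang. Termination of linear programs with nonlinear constraints. *J. Symbolic Comput.* 45, 2010.

## A Proofs of Section 5

*Proof of Lemma 5.2.* (1) Let $N=\lceil9/\varepsilon\rceil\le10/\varepsilon$. Divide $(-\pi,\pi]^2$ into $N^2$ squares of side $2\pi/N$. Two of the points $a(0),\dots,a(N^2)$, say $a(i)$ and $a(j)$ with $i<j$, lie in the same square. Then
$$\Delta(j-i)=\|\lambda^j-\lambda^i\|\le\frac{2\sqrt2\,\pi}{N}<\frac9N\le\varepsilon.$$
The hypothesis gives $n\le j-i\le N^2\le100/\varepsilon^2$.

(2) The principal argument of $\lambda_1^r$ is $r\alpha_1-2\pi m_1$ with $0\le m_1\le r$. By Theorem 2.4 its absolute value is at least $H^{-C}$. Hence
$$\Delta(r)\ge|\lambda_1^r-1|\ge\tfrac2\pi H^{-C}\ge H^{-C}/2.\qquad∎$$

*Proof of Lemma 5.6.* Consider the polynomials that occur in (S1)–(S5), together with the first seven terms of the $J=3m+3$ sequences in (S6). Introduce a variable $u_\mu$ for each non-constant monomial $\mu$ that divides one of their monomials. Let $u_1$ be the variable for the monomial $e$. In these variables, (S1)–(S5) are linear constraints and the sequences are given by rational affine maps $F_j$.

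For each such $\mu$ of degree at least two, choose a factorisation $\mu=\mu'\mu''$ into non-constant monomials and introduce a further variable $u_{\mu^+}$. Give every variable $u_i$ a companion $w_i$, and add the linear equations
$$u_{\mu^+}=u_{\mu'}+u_{\mu''},\qquad2u_\mu=w_{\mu^+}-w_{\mu'}-w_{\mu''}.$$
Let $Q$ be the polyhedron defined by all these linear constraints.

If $w_i=u_i^2$ for all $i$, the added equations give $u_\mu=u_{\mu'}u_{\mu''}$. By induction on the degree, each $u_\mu$ is then the value of the monomial $\mu$ at the original unknowns. Conversely, any values of the original unknowns extend uniquely to a point satisfying the added equations and $w_i=u_i^2$. The points of $Q$ with properties 2 and 3 therefore correspond exactly to the solutions of (S1)–(S6), and rational solutions give rational points. Proposition 5.5 completes the proof. ∎
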